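# The limiting spectrum of domain truncations of the dissipative Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Maxwell's equations with conductivity on an unbounded domain, truncated by perfectly conducting walls. The permittivity and permeability need not have limits at infinity, and the background may be lossy. Under a logarithmic decay condition we prove that every spectral point is approximated, including the essential spectrum, and we determine the spectral pollution exactly. For exterior domains and waveguides with asymptotically constant coefficients, the spectra converge without any decay rate. These results extend the main theorem of Bögli, Ferraresso, Marletta and Tretter. We also show that their theorem needs two corrections.

## 1. Results

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be an unbounded open set whose boundary is locally a Lipschitz graph. Let $\varepsilon,\mu,\sigma$ be bounded measurable real symmetric matrix functions, with $\varepsilon,\mu$ uniformly positive and $\sigma\ge0$. For open $G\subset\Omega$, give $L^2(G)^3\oplus L^2(G)^3$ the norm
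$$\|(E,H)\|^2=\int_G\varepsilon E\cdot\bar E+\mu H\cdot\bar H .$$
We write $\|\cdot\|_2$ for the unweighted norm. On $H_0(\operatorname{curl},G)\oplus H(\operatorname{curl},G)$, where $H_0$ is the closure of $C_c^\infty$, define
$$A_G(E,H)=(i\varepsilon^{-1}\operatorname{curl}H,\,-i\mu^{-1}\operatorname{curl}E),\qquad T_G=A_G-iQ,\qquad Q=\operatorname{diag}(\varepsilon^{-1}\sigma,0).$$
The operator $A_G$ is self-adjoint, and $T_G$ has the same spectrum as the Maxwell pencil of [1]. We write $A,T$ when $G=\Omega$, and $A_n,T_n$ for bounded open truncations $\Omega_n\subset\Omega$.

Let $\mathcal L_-$ be the set of $z$ with $\operatorname{dist}(z,\operatorname{spec}T_n)\to0$. Let $\mathcal L_+$ be the set where this holds along a subsequence. The set of *spectral pollution* is $\mathcal L_+\setminus\operatorname{spec}T$.

### 1.2 Previous results

The best result I know for this problem is due to Bögli, Ferraresso, Marletta and Tretter [1, Theorem 2.4]. It assumes that $\varepsilon\to\varepsilon_\infty I$, $\mu\to\mu_\infty I$ and $\sigma\to0$ at infinity, and that the $\Omega_n$ are increasing Lipschitz domains exhausting $\Omega$. It asserts:

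1. Pollution lies in $W_e=\{\lambda\in\mathbb R:\varepsilon_\infty\mu_\infty\lambda^2\ge\lambda_e\}$. Here $\lambda_e$ is the bottom of the essential spectrum of $\operatorname{curl}\operatorname{curl}_0$ on divergence-free fields.
2. Isolated eigenvalues outside $W_e$ and outside the imaginary essential spectrum belong to $\mathcal L_-$.

The inclusion $\operatorname{spec}T\subset\mathcal L_-$ is obtained there only for $\sigma=0$. Ferraresso and Marletta give analogues of 1 and 2 for the Drude–Lorentz model [5], and study the Maxwell essential spectrum in [6, 7].

For Schrödinger operators $-\Delta+V+iS$ with $S\ge0$, approximation of the essential spectrum was proved by Marletta and Naboko [10] in dimension one, for $S\in L^1\cap L^\infty$. Colbrook and Marletta [3] recently proved it in higher dimensions, for $S\in L^p$ with suitable $p<\infty$. Their proof uses domain monotonicity and relative compactness of the perturbation. Both fail for Maxwell's equations.

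### 1.3 New results

Let $B_R=\{|x|<R\}$. Except in Theorem 4, we assume:

**(H)** For some $q\ge0$, the matrix norm $p(x):=|\varepsilon^{-1/2}\sigma\varepsilon^{-1/2}-qI|$ tends to $0$ as $|x|\to\infty$.

**(T)** $\Omega_n\cap B_{R_n}=\Omega\cap B_{R_n}$ for some $R_n\to\infty$.

The case $q=0$ means just that $\sigma\to0$. Put
$$w(z)=z(z+iq),\qquad \ell=\mathbb R-\tfrac{iq}2,\qquad \Gamma=w^{-1}([0,\infty))=\ell\cup i[-q,0].$$

*Escaping quasimodes* for $(A_n)$ at $\lambda$ are unit vectors $u_k\in\operatorname{dom}A_{n_k}$, with $n_k\to\infty$, such that $u_k=0$ on $B_k$ and $(A_{n_k}-\lambda)u_k\to0$. Let $\Sigma_0\subset\mathbb R$ be the set of $\lambda$ for which they exist. This is a variant of the limiting essential spectrum [2]. Define
$$\Sigma=\{z: w(z)=\lambda^2\text{ for some }\lambda\in\Sigma_0\}\subset\Gamma .$$
Thus $\Sigma$ is determined by $q$ and the lossless problem near infinity. Our goal is the statement
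$$\operatorname{spec}T\subset\mathcal L_-\qquad\text{and}\qquad \mathcal L_+=\operatorname{spec}T\cup\Sigma. \tag{$\star$}$$

**Theorem 1.**

(a) We have $\mathcal L_+\subset\operatorname{spec}T\cup\Sigma$, and $(\star)$ holds outside $\Sigma\cap\ell$.

(b) A point of $\operatorname{spec}T\setminus\Sigma$ is either an isolated eigenvalue of finite algebraic multiplicity, or is purely imaginary and lies in the essential spectrum of $T_n$ for all large $n$.

(c) Let $z_0\notin\Gamma$ be an isolated eigenvalue of algebraic multiplicity $m<\infty$, at which the resolvent has a pole of order $\nu$. There are $a,C>0$ and a disc about $z_0$ in which, for large $n$, $\operatorname{spec}T_n$ consists of exactly $m$ eigenvalues counted with multiplicity. They lie within $Ce^{-aR_n/\nu}$ of $z_0$.

In particular, $\sigma\to0$ alone implies that pollution is real and that every non-real spectral point is approximated.

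By a *cube* we mean a closed unit cube of the lattice $\mathbb Z^3$. Let $s_1\ge s_2\ge\dots$ be the decreasing rearrangement of the essential suprema of $p$ over the cubes, with $p=0$ outside $\Omega$. Let $Z(t)$ be the union of the cubes where this supremum exceeds $t$, and let $k(t)$ be their number.

For $0<r\le1\le L$, call $G$ *$(r,L)$-regular on $Z$* if for each $a\in Z\cap\overline G$ there is an $L$-bi-Lipschitz image $U$ of $(0,1)^3$ with
$$G\cap B(a,2r)\subset U\subset G.$$
Uniformly Lipschitz domains are regular on $\mathbb R^3$ with uniform constants. By compactness and (T), on any fixed compact set, $\Omega$ and all $\Omega_n$ with $n$ large are regular with common constants.

**Theorem 2.** Suppose that $\sum_j s_j/j<\infty$, and that for some $r,L$ all $\Omega_n$ with $n$ large are $(r,L)$-regular on $Z(0)$. Then $(\star)$ holds in the whole plane.

For uniformly Lipschitz truncations it therefore suffices that $p(x)=O((\log|x|)^{-1-\delta})$ for some $\delta>0$. If $p$ has bounded support, all truncations satisfying (T) are allowed.

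**Theorem 3.** Let $\varepsilon\to\varepsilon_\infty I$, $\mu\to\mu_\infty I$ and $\sigma\to\sigma_\infty I$ at infinity, at any rate, where $\sigma_\infty\ge0$. Let $t_n\to\infty$, and assume one of the following.

(i) $\mathbb R^3\setminus\Omega$ is bounded, and $\Omega_n=\Omega\cap t_nO$ for a bounded Lipschitz domain $O\ni0$.

(ii) $\Omega\cap\{x_1\le0\}$ is bounded, $\Omega\cap\{x_1>0\}=(0,\infty)\times S$ for a bounded Lipschitz domain $S$, and $\Omega_n=\Omega\cap\{x_1<t_n\}$.

Then $\mathcal L_-=\mathcal L_+=\operatorname{spec}T$.

When (T) holds and $\Sigma\subset W_e\cup\{0\}$, Theorem 1 contains both assertions of [1, Theorem 2.4]. Without such qualifications, the first of those assertions is false.

**Theorem 4.** There are examples satisfying all the hypotheses of [1, Theorem 2.4] in which:

(a) $\varepsilon=\mu=I$, $\sigma=0$, the $\Omega_n$ are uniformly Lipschitz and satisfy (T), and every point of the non-empty set $\mathbb R\setminus(W_e\cup\{0\})$ lies in $\mathcal L_-\setminus\operatorname{spec}T$;

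(b) (T) fails, and $\mathcal L_-\setminus\operatorname{spec}T$ contains a point outside $\mathbb R\cup i\mathbb R$.

So $\Sigma$ cannot be replaced by $W_e$, and (T) cannot be omitted. I do not know whether the additional hypotheses of Theorem 2 can be dropped in general.

**Method.** If a disc contains no spectrum of $T_n$, we bound the resolvents off the two lines $\ell$ and $i\mathbb R$. We then cross these lines using Levinson's log log theorem. The use of Levinson's condition for resolvents goes back to Lyubich and Matsaev, and $\sum s_j/j$ is the norm of Matsaev's ideal. Passing from quasimodes to spectrum through a priori resolvent bounds is familiar from the work of Stefanov–Vodev and Tang–Zworski on resonances.

Below, the constants $C,c>0$ never depend on $n$.

## 2. Quasimodes and tame points

**Symmetry.** The conjugation $J(E,H)=(\bar E,-\bar H)$ satisfies $J(T_G-z)J=(T_G-z)^*$. Hence
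$$\gamma_G(z):=\inf_{\|u\|=1}\|(T_G-z)u\|$$
vanishes exactly on $\operatorname{spec}T_G$, and equals $\|(T_G-z)^{-1}\|^{-1}$ elsewhere. It is $1$-Lipschitz in $z$. We write $\gamma,\gamma_n$, and denote the resolvents by $\mathcal R,\mathcal R_n$.

By the same symmetry, $z$ is in the essential spectrum, meaning that $T_G-z$ is not Fredholm, exactly when there is a *singular sequence*: unit vectors $u_k\rightharpoonup0$ with $(T_G-z)u_k\to0$. See [4, Theorems IX.1.3 and IX.1.6].

**Cut-offs.** A bounded real Lipschitz function $\chi$ preserves $\operatorname{dom}T_G$, and
$$\|[T_G,\chi]u\|\le c_0\,\big\||\nabla\chi|\,u\big\|,\tag{1}$$
with $c_0$ independent of $G$. If $\operatorname{supp}\chi\subset B_{R_n}$ and $u$ lies in $\operatorname{dom}T$ or $\operatorname{dom}T_n$, then $\chi u$ lies in both, and $T\chi u=T_n\chi u$.

**The background operator.** Put $Q^\circ=\operatorname{diag}(q,0)$, $T_G^\circ=A_G-iQ^\circ$ and $P=Q-Q^\circ$. The multiplication operator $P$ is self-adjoint, with pointwise norm $p(x)$. Since $A_G\operatorname{diag}(s,t)=\operatorname{diag}(t,s)A_G$ for scalars $s,t$, we have
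$$(T_G^\circ-z)^{-1}=\big(A_G+\operatorname{diag}(z,z+iq)\big)\big(A_G^2-w(z)\big)^{-1},\qquad z\notin\Gamma.\tag{2}$$
This is bounded on compact subsets of $\mathbb C\setminus\Gamma$, uniformly in $G$. If $w(z)=\lambda^2>0$, then
$$T_G^\circ-z=\operatorname{diag}(\lambda/z,1)\,(A_G-\lambda)\,\operatorname{diag}(1,z/\lambda).\tag{3}$$

**Lemma 5.**

(i) $\Sigma$ is closed, contains $0$ and $-iq$, and is the set of points at which $(T_n)$ has escaping quasimodes.

(ii) If $z\in\operatorname{spec}T$, then $\gamma_n(z)\to0$.

(iii) $\liminf\gamma_n(z)=0$ if and only if $z\in\operatorname{spec}T\cup\Sigma$.

*Proof.* (i) Closedness follows by a diagonal argument. By (H), $(T_n)$ and $(T_n^\circ)$ have the same escaping quasimodes. There are none for $z\notin\Gamma$, by (2). Formula (3) settles the case $w(z)>0$. For $\phi\in C_c^\infty(\Omega\setminus \overline{B_k})$, the fields $(0,\nabla\phi)$ and $(\nabla\phi,0)$ lie in $\ker A_n$ for large $n$. They are eigenvectors of $T_n^\circ$ with eigenvalues $0$ and $-iq$. This settles the case $w(z)=0$.

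(ii) Let $\chi_n=\chi(\cdot/R_n)$, where $\chi\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. For $u\in\operatorname{dom}T$ we have $\chi_nu\to u$ and $T_n\chi_nu\to Tu$, by (1). Hence $\limsup\gamma_n\le\gamma$.

(iii) One direction follows from (i) and (ii). Conversely, let $z\notin\operatorname{spec}T$, and suppose that $\|u_n\|=1$ and $(T_n-z)u_n\to0$ along a subsequence. By (1), $(T-z)\chi_nu_n\to0$, so $\chi_nu_n\to0$. The vectors $(1-\chi_n)u_n$ then yield escaping quasimodes. ∎

Since $\gamma_n(z)\le\operatorname{dist}(z,\operatorname{spec}T_n)$, this proves $\mathcal L_+\subset\operatorname{spec}T\cup\Sigma$.

For infinite $I\subset\mathbb N$, call a set *$I$-free* if it misses $\operatorname{spec}T_n$ for every $n\in I$. Call $z$ *tame* if $\liminf_{n\in I}\gamma_n(z)>0$ whenever $z$ has an $I$-free neighbourhood. Points of $\mathcal L_-$ are vacuously tame. Points outside $\operatorname{spec}T\cup\Sigma$ are tame by Lemma 5. We use three facts.

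* **(F1)** $(\star)$ holds at every tame point. Indeed, a tame point of $\operatorname{spec}T$ has no $I$-free neighbourhood for any $I$, by Lemma 5(ii). A tame point of $\Sigma$ has none with $I$ cofinite, by Lemma 5(iii).
* **(F2)** On a compact set of tame points inside an open $I$-free set, the $\mathcal R_n$, $n\in I$, are uniformly bounded. This follows because the $\gamma_n$ are $1$-Lipschitz.
* **(F3)** If a punctured neighbourhood of $z$ consists of tame points, then $z$ is tame. Apply (F2) to a small circle and use the maximum principle.

## 3. A quantitative div–curl lemma

The next lemma is a finite-rank form of the Murat–Tartar div–curl lemma. The reduction to a model domain follows Picard [11].

**Lemma 6.** Let $G$ be $(r,L)$-regular on a union $Z$ of $k$ cubes. There is a function $0\le\zeta\le C$, supported within distance $2$ of $Z$, with $\zeta\ge1$ on $Z\cap G$ and the following property. For each $\delta\in(0,1]$ there is a bounded operator $K:L^2(G)^3\to\mathbb C^N$, with $N\le Ck\delta^{-3}$, such that
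$$\Big|\int_G\zeta\,V\cdot\bar E\Big|\le\|V\|_2\big(\delta\|E\|_{H(\operatorname{curl})}+|KE|\big)$$
for all $E\in H_0(\operatorname{curl},G)$ and all $V\in L^2(G)^3$ with $\operatorname{div}V=0$. Here $C=C(r,L)$.

*Proof.* Let $U_0=(0,1)^3$, $e\in C_c^\infty(U_0)^3$ and $\Lambda\ge1$. Extend $e$ to a $2$-periodic field with $e_j$ even in $x_j$ and odd in the other two variables. The gradient part of its Fourier series is $\nabla\phi$, with $\phi$ odd in each variable. Hence $\phi\in H_0^1(U_0)$. The remaining part has Fourier coefficients of modulus $|\xi\times\hat e(\xi)|/|\xi|$. Therefore
$$\operatorname{dist}_{L^2}\big(e,\nabla H_0^1(U_0)\big)\le\Lambda^{-1}\|\operatorname{curl}e\|_2+|K_0e|,\tag{4}$$
where $K_0$ lists the $O(\Lambda^3)$ normalised coefficients with $|\xi|\le\Lambda$. By density, (4) holds on $H_0(\operatorname{curl},U_0)$.

If $\Psi:U_0\to U$ is $L$-bi-Lipschitz, the pull-back $e\mapsto D\Psi^{\mathsf T}(e\circ\Psi)$ is an isomorphism between the respective spaces $L^2$, $H_0(\operatorname{curl})$ and $\nabla H_0^1$. Its bounds depend only on $L$. So (4) holds on $U$, up to a constant $C(L)$.

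Choose a maximal $r$-separated set $\{a_j\}\subset Z\cap\overline G$. It has at most $Ck$ points. The associated sets $U_j\subset B(a_j,2L)$ have bounded overlap. Choose $\zeta_j\in C_c^\infty(B(a_j,2r))$ with $0\le\zeta_j\le1$, $\zeta_j=1$ on $B(a_j,r)$, and $|\nabla\zeta_j|\le2/r$. Then $\zeta_jE\in H_0(\operatorname{curl},U_j)$ and $V\perp\nabla H^1_0(U_j)$. Thus
$$\Big|\int\zeta_jV\cdot\bar E\Big|\le C\|V\|_{L^2(U_j)}\big(\Lambda^{-1}\|E\|_{H(\operatorname{curl},U_j)}+|K_jE|\big),$$
with $\operatorname{rank}K_j\le C\Lambda^3$. Put $\zeta=\sum\zeta_j$, sum by Cauchy–Schwarz, and take $\Lambda=C/\delta$. ∎

## 4. The spectrum outside $\Sigma$

**Proof of Theorem 1(b).** Let $z\notin\Sigma$ be in the essential spectrum of $T$, with singular sequence $u_k=(E_k,H_k)$. Then $z\ne0,-iq$. Choose $R$ such that $p\le|z+iq|/2$ outside $B_R$.

Apply Lemma 6 on any finite union $Z$ of cubes, with $V=\operatorname{curl}H_k$. The $u_k$ are bounded in the graph norm, $KE_k\to0$, and $\delta$ is arbitrary. So $\int\zeta\operatorname{curl}H_k\cdot\bar E_k\to0$. The first Maxwell equation gives
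$$\int\zeta\,(z\varepsilon+i\sigma)E_k\cdot\bar E_k\to0 .$$
The modulus of this integral is at least $c\int\zeta|E_k|^2$ if $\operatorname{Re}z\neq0$, or if $Z\cap B_{R+2}=\emptyset$.

Put $\mathcal O=\mathbb R^3$ if $\operatorname{Re}z\ne0$, and $\mathcal O=\{|x|>R+4\}$ otherwise. Extending fields by zero, we have shown that $E_k\to0$ in $L^2_{\rm loc}(\mathcal O)$. For $0\le\psi\in C_c^\infty(\mathcal O)$, the second equation gives
$$z\int\psi\,\mu H_k\cdot\bar H_k=-i\int E_k\cdot\operatorname{curl}(\psi\bar H_k)+o(1)\to0 .$$
Thus $u_k\to0$ in $L^2_{\rm loc}(\mathcal O)$.

Take $\chi\in C_c^\infty(B_{R+6})$ equal to $1$ on $B_{R+5}$, and put $v_k=(1-\chi)u_k$. By (1), both $(T-z)\chi u_k$ and $(T-z)v_k$ tend to $0$. Also $v_k\to0$ on bounded sets. So there are bounded annuli, with inner radii tending to infinity, outside which the mass of $v_k$ tends to $0$.

If $v_k\not\to0$, cutting $v_k$ off to unit neighbourhoods of these annuli gives escaping quasimodes for $(T_n)$. This contradicts $z\notin\Sigma$. Hence $\|\chi u_k\|\to1$. It follows that $\mathcal O\neq\mathbb R^3$, so $\operatorname{Re}z=0$. Moreover $\chi u_k/\|\chi u_k\|$ is a singular sequence for $T_n$ whenever $R_n>R+6$.

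We have shown that the essential spectrum of $T$ lies in $\ell\cup i\mathbb R$. Each component of its complement therefore contains one of the four open quadrants bounded by these lines. Each quadrant contains resolvent points, namely those with $|\operatorname{Im}z|>\|Q\|$. By analytic Fredholm theory, the rest of the spectrum consists of isolated eigenvalues of finite algebraic multiplicity. ∎

By Theorem 1(b), (F3) and the closedness of $\Sigma$,
$$\text{every point outside }\Sigma\text{ is tame.}\tag{5}$$

**Proof of Theorem 1(c).** Choose a closed disc $D$ centred at $z_0$ that misses $\Gamma$ and the rest of $\operatorname{spec}T$. By (2), there is $b>0$ with $\|(T_G^\circ-z)^{-1}\|\le1/b$ for all $z\in D$ and all $G$. Choose $R$ with $p\le b/4$ outside $B_R$. Put $P_0=1_{B_R}P$ and $T_G'=T_G+iP_0$. The resolvents $\mathcal R',\mathcal R_n'$ of $T',T_n'$ are holomorphic and uniformly bounded on $D$.

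We use an Agmon weight. Let $a=b/(4c_0)$, $\rho\ge R+1$, and
$$\phi(x)=\exp\big(a(\min(|x|,\rho)-R)_+\big)-1 .$$
Then $\phi=0$ on $B_R$ and $|\nabla\phi|\le a(\phi+1)$. For $X=T_G$ or $T_G'$, (1) gives
$$b\|\phi u\|\le\|\phi(X-z)u\|+\tfrac b4\|\phi u\|+\tfrac b4\big(\|\phi u\|+\|u\|\big).$$
Absorbing terms and dividing by $\max\phi$, we get
$$\|1_{|x|>\rho}\,u\|\le C\big(\|1_{|x|>R}(X-z)u\|+e^{-a\rho}\|u\|\big).\tag{6}$$

Put $\eta_n=e^{-aR_n}$. Let $\chi_n$ be a $1$-Lipschitz cut-off equal to $1$ on $B_{R_n-2}$ and to $0$ outside $B_{R_n-1}$. If $z\in D\cap\operatorname{spec}T_n$, apply (6) with $\rho=R_n-2$ to approximate eigenvectors, and multiply them by $\chi_n$. This gives $\gamma(z)\le C\eta_n$. Since $\gamma(z)\ge c|z-z_0|^\nu$ on $D$, the distance bound follows.

On $\partial D$, the $\mathcal R_n$ are uniformly bounded for large $n$, by Lemma 5. Let $z\in\partial D$, let $f$ be a unit vector supported in $B_R$, and let $u=\mathcal R(z)f$. By (6),
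$$\chi_nu=u+O(\eta_n),\qquad (T_n-z)\chi_nu=f+O(\eta_n).$$
Extending operators by zero, we obtain $\|(\mathcal R_n-\mathcal R)1_{B_R}\|\le C\eta_n$. The same argument for $T'$, followed by $J$-symmetry, gives $\|1_{B_R}(\mathcal R_n'-\mathcal R')\|\le C\eta_n$.

Now $\mathcal R_n=\mathcal R_n'+i\mathcal R_nP_0\mathcal R_n'$, and the first term integrates to zero over $\partial D$. The same holds for $\mathcal R$. So the Riesz projections converge in norm, and their ranks eventually equal $m$. ∎

## 5. Crossing the lines $i\mathbb R$ and $\ell$

**Lemma 7.** Let $z\notin\operatorname{spec}T_G$ lie in a fixed bounded set, with $\alpha=\operatorname{Re}z\ne0$ and $\beta=\operatorname{Im}z+q/2\ne0$. Suppose $G$ is $(r,L)$-regular on $Z(|\beta|/2)$. Then $(T_G-z)^{-1}=X+F$, where
$$\|X\|\le\frac C{|\alpha\beta|},\qquad \|F\|\le\|(T_G-z)^{-1}\|,\qquad \operatorname{rank}F\le\frac{C\,k(|\beta|/2)}{|\alpha\beta|^3}.$$
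The constant depends only on the bounded set, the coefficients, $r$ and $L$.

*Proof.* Take $\zeta$ and $K$ from Lemma 6, with $Z=Z(|\beta|/2)$ and $\delta=c|\alpha\beta|$, where $c$ is small. Let $u=(E,H)$ and $f=(T_G-z)u$. We claim that
$$KE=0\quad\Longrightarrow\quad|\alpha\beta|\,\|u\|\le C\|f\|.\tag{7}$$
We may assume $\|f\|\le\|u\|$. Then the graph norm of $u$ is at most $C\|u\|$.

Put $d=\|(E,0)\|^2-\|(0,H)\|^2$ and $u^-=(E,-H)$. The number $(A_Gu,u)$ is real, and $(A_Gu,u^-)$ is purely imaginary. Hence
$$\operatorname{Re}(f,u^-)=-\alpha d,\qquad \operatorname{Im}(f,u)=-\beta\|u\|^2-\tfrac q2d-(Pu,u).$$
By the definition of $Z$,
$$|(Pu,u)|\le\tfrac{|\beta|}2\|u\|^2+C\int\zeta\,\varepsilon E\cdot\bar E .$$
Test the equation $i\operatorname{curl}H-(z\varepsilon+i\sigma)E=\varepsilon f_1$ against $\zeta E$ and take real parts. Lemma 6 gives
$$|\alpha|\int\zeta\,\varepsilon E\cdot\bar E\le C\|f\|\|u\|+C\delta\|u\|^2 .$$
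Combining these three displays,
$$\tfrac12|\alpha\beta|\,\|u\|^2\le C\|f\|\|u\|+C\delta\|u\|^2.$$
For small $c$, this proves (7).

Let $\Pi$ be the orthogonal projection onto the closed subspace of those $f$ for which $u=(T_G-z)^{-1}f$ satisfies $KE=0$. Take $X=(T_G-z)^{-1}\Pi$ and $F=(T_G-z)^{-1}(1-\Pi)$. ∎

**Lemma 8.** Let a closed operator have resolvent $\mathcal R$ throughout the open disc of radius $\rho\le\frac12$ about $z$. Suppose $\mathcal R(z)=X+F$, with $\|X\|\le1/(2\rho)$, $\|F\|\le\|\mathcal R(z)\|$ and $\operatorname{rank}F\le N$. Then $\Phi=\log\log(3+\|\mathcal R\|)$ satisfies
$$\Phi(z+\xi)\le\Phi(z)+\log(4N+2)\qquad(|\xi|\le\rho/2).$$

*Proof.* Put $b=3+\|\mathcal R(z)\|$ and $Y(\xi)=\xi(1-\xi X)^{-1}F$, for $|\xi|<\rho$. Then $\|Y\|\le\|\mathcal R(z)\|$, and
$$1-\xi\mathcal R(z)=(1-\xi X)(1-Y(\xi)).$$
The left side is invertible. So $d(\xi)=\det(1-Y(\xi))$ is holomorphic and has no zeros. It satisfies $d(0)=1$ and $|d|\le b^N$. Harnack's inequality for $N\log b-\log|d|$ gives $|d(\xi)|\ge b^{-2N}$ for $|\xi|\le\rho/2$.

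The operator $1-Y$ is the identity on the orthogonal complement of a reducing subspace of dimension at most $2N$. On that subspace, $|d|$ is the product of its singular values. Hence $\|(1-Y)^{-1}\|\le b^{2N}/|d|\le b^{4N}$. Since $\mathcal R(z+\xi)=\mathcal R(z)(1-\xi\mathcal R(z))^{-1}$,
$$3+\|\mathcal R(z+\xi)\|\le3+2\|\mathcal R(z)\|b^{4N}\le b^{4N+2}.\qquad∎$$

We use the following classical result [8]; see [9, §1] for this formulation.

**Levinson's theorem.** Let $M:(0,h)\to[e,\infty)$ be non-increasing, with $\int_0^h\log\log M(t)\,dt<\infty$. The holomorphic functions $g$ on the square $|s|,|t|<h$ that satisfy $|g(s+it)|\le M(|t|)$ for $t\ne0$ are uniformly bounded on each compact subset of the square.

**Proposition 9.** Every point of $i\mathbb R\setminus\ell$ is tame. Under the hypotheses of Theorem 2, so is every point of $\ell\setminus i\mathbb R$.

*Proof.* Let $z_0$ be such a point, with an open $I$-free neighbourhood. Write $z=z_0+\omega(s+it)$, where $\omega\in\{i,1\}$ is the direction of the line through $z_0$. Choose $h\le\frac12$ so that the square $|s|,|t|\le2h$ lies in that neighbourhood and misses the other line. On this square, $|\alpha\beta|\ge c|t|$.

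For all large $n\in I$, Lemma 7 applies to $T_n$ at every point of the square with $t\ne0$. It gives $\|X\|\le C/|t|$ and $\operatorname{rank}F\le N(|t|)$, with $N$ as follows.

* If $z_0\in i\mathbb R$, then $|\beta|$ is bounded below. Regularity is needed only on a fixed compact set, and we can take $N(t)=Ct^{-3}$.
* If $z_0\in\ell$, then $\beta=t$, and we can take $N(t)=C(1+k(t/2))t^{-3}$.

In both cases $N$ is non-increasing and $\int_0^h\log(4N(t)+2)\,dt<\infty$. In the second case this holds because $k(t)=\#\{j:s_j>t\}$, so that
$$\int_0^\infty\log(1+k(t))\,dt=\sum_js_j\log(1+1/j)<\infty .$$

Fix $\kappa\in(0,\frac12]$ so small that Lemma 8 applies with $\rho=2\kappa|t|$ whenever $|s|\le h$ and $0<|t|\le h$. Put $t_j=h(1-\kappa)^j$ and $\Phi_n=\log\log(3+\|\mathcal R_n\|)$.

The two segments $|s|\le h$, $t=\pm h$ miss $\Sigma$. By (5) and (F2), $\Phi_n\le C_0$ on them. Iterating Lemma 8 from these segments towards $t=0$, we obtain, for $|s|\le h$ and $0<|t|\le h$,
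$$\Phi_n(z)\le m(|t|),\qquad m(t):=C_0+\sum_{j:\,t_j\ge t}\log(4N(t_j)+2).$$
The function $m$ is non-increasing and independent of $n$. Since $t_j-t_{j+1}=\kappa t_j$,
$$\int_0^hm(t)\,dt=C_0h+\sum_jt_j\log(4N(t_j)+2)\le C_0h+\frac1\kappa\int_0^h\log(4N(t)+2)\,dt<\infty .$$

For unit vectors $f,g$, the function $(\mathcal R_n(z)f,g)$ is holomorphic on the whole square, because the square is $I$-free. Levinson's theorem with $M=\exp\exp m$ bounds its value at $z_0$, uniformly in $f$, $g$ and large $n\in I$. Hence $z_0$ is tame. ∎

**Proof of Theorem 1(a) and Theorem 2.** We have $\Sigma\subset\ell\cup i\mathbb R$. By (5) and Proposition 9, every point outside $\Sigma\cap\ell$ is tame. Under the hypotheses of Theorem 2, every point other than $-iq/2$ is tame, and then $-iq/2$ is tame by (F3). Now apply (F1). ∎

## 6. Convergence without a decay rate

Here we use the classical method of comparing logarithmic potentials of eigenvalue counting measures. Let $v_n$ be the number of cubes meeting $\Omega_n$. Note that $v_n\to\infty$.

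**Proposition 10.** Suppose all $\Omega_n$ are $(r,L)$-regular on $\mathbb R^3$. Let $z_0\in\ell\setminus i\mathbb R$ and $\lambda_0=\sqrt{w(z_0)}>0$. Suppose that
$$\liminf_{n\to\infty}v_n^{-1}\operatorname{rank}1_{(\lambda_0-\eta,\lambda_0+\eta)}(A_n)>0\quad\text{for every }\eta>0.\tag{8}$$
Then $z_0\in\mathcal L_-$.

*Proof.* Otherwise there is an $I$-free open disc $D$ about $z_0$ whose closure misses $i\mathbb R$. Let $n\in I$.

*Step 1: removing the low modes.* For $\Lambda>\lambda_0$, put $\Pi_n=1_{\{0<|\lambda|\le\Lambda\}}(A_n)$ and $\tilde A_n=A_n(1-\Pi_n)$. The spectral theorem gives $|(\tilde A_nu,u)|\le\Lambda^{-1}\|\tilde A_nu\|^2$. For $z\in D$ and $f=(\tilde A_n-iQ-z)u$, it follows that
$$|\operatorname{Re}z|\,\|u\|^2\le\|f\|\|u\|+\Lambda^{-1}(\|f\|+C\|u\|)^2,$$
with $C$ independent of $\Lambda$. The same holds for the adjoint, and with $Q^\circ$ in place of $Q$. Fix $\Lambda$ large. Then
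$$W_n=(\tilde A_n-iQ-z)^{-1},\qquad W_n^\circ=(\tilde A_n-iQ^\circ-z)^{-1}$$
exist and are uniformly bounded on $D$.

*Step 2: counting.* The projection $\Pi_n$ is an even function of $A_n$, so it commutes with $\operatorname{diag}(1,0)$. Its range thus splits into an electric part $\mathcal E_n$ and a magnetic part, which $A_n$ interchanges bijectively.

For $E\in\mathcal E_n$ we have $\|\operatorname{curl}E\|_2\le C\|E\|_2$. Also $\operatorname{div}\varepsilon E=0$, because $(E,0)\perp\ker A_n$. Apply Lemma 6 with $V=\varepsilon E$. For any union $Z$ of $k$ cubes, it gives
$$\|1_ZE\|_2^2\le C\delta\|E\|_2^2$$
on a subspace of $\mathcal E_n$ of codimension at most $Ck\delta^{-3}$.

Taking $Z\supset\Omega_n$ and $\delta$ small shows that $\operatorname{rank}\Pi_n\le Cv_n$. Taking $Z=Z(t)$ and $\delta=t^2$ shows that at most $Ck(t)t^{-6}$ singular values of $P\Pi_n$ exceed $Ct$. Since $t\in(0,1]$ is arbitrary,
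$$\|P\Pi_n\|_{\rm tr}=o(v_n).\tag{9}$$

*Step 3: determinants.* Put
$$F_n=(T_n-z)W_n=1+A_n\Pi_nW_n,\qquad F_n^\circ=(T_n^\circ-z)W_n^\circ=1+A_n\Pi_nW_n^\circ .$$
The functions $h_n=v_n^{-1}\log|\det F_n|$ are harmonic on $D$ and uniformly bounded above. Since $\Pi_n$ commutes with $W_n^\circ$,
$$F_n-F_n^\circ=iA_n\Pi_nW_n^\circ\,\Pi_nP\,W_n .$$
By (9), this has trace norm $o(v_n)$.

Fix $z\in D\setminus\ell$. Then $F_n^{-1}=1-A_n\Pi_n\mathcal R_n(z)$ is bounded in $n$, by (5). So is $(F_n^\circ)^{-1}$, by (2). Apply $\log|\det(1+Y)|\le\|Y\|_{\rm tr}$ to $F_n(F_n^\circ)^{-1}$ and to its inverse. This gives
$$h_n(z)-v_n^{-1}\log|\det F_n^\circ(z)|\to0 .$$

An eigenvector $(E,H)$ of $A_n$ with eigenvalue $\lambda_j\in(0,\Lambda]$ gives an invariant plane spanned by $(E,0)$ and $(0,H)$. Computing on these planes,
$$\det F_n^\circ(z)=\prod_{0<\lambda_j\le\Lambda}\big(1-\lambda_j^2/w(z)\big).$$
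Along a subsequence, $v_n^{-1}\sum_j\delta_{\lambda_j^2}$ converges weakly to a finite measure $\mathfrak m$ on $[0,\Lambda^2]$. Hence
$$h_n(z)\to\int\log|1-s/w(z)|\,d\mathfrak m(s)\qquad(z\in D\setminus\ell).$$

By Harnack's inequality, a further subsequence of $h_n$ converges to a harmonic function on $D$. The map $w$ is conformal and non-zero on $D$. So the logarithmic potential of $\mathfrak m$ agrees almost everywhere on $w(D)$ with a harmonic function. Taking the distributional Laplacian gives $\mathfrak m(w(D))=0$. But (8) implies that $\lambda_0^2\in\operatorname{supp}\mathfrak m$, a contradiction. ∎

**Proof of Theorem 3.** Conditions (H) and (T) hold, with $q=\sigma_\infty/\varepsilon_\infty$. For large $n$ the $\Omega_n$ are uniformly Lipschitz. Let $A_\infty$ be the lossless operator with coefficients $\varepsilon_\infty,\mu_\infty$, on $\mathbb R^3$ in case (i) and on $\mathbb R\times S$ in case (ii).

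First, $\Sigma_0\subset\operatorname{spec}A_\infty$. In case (i) this is clear, since $\operatorname{spec}A_\infty=\mathbb R$. In case (ii), reflect escaping quasimodes across the wall $x_1=t_n$, taking $E_2,E_3,H_1$ odd and the other components even. Since the coefficients converge, this yields approximate eigenvectors of $A_\infty$.

Now let $\lambda\in\operatorname{spec}A_\infty$ and $\eta>0$. By (1), there is $u\in\operatorname{dom}A_\infty$ with bounded support and $\|(A_\infty-\lambda)u\|<\frac\eta2\|u\|$. All sufficiently distant translates $u'$ of $u$, taken along the guide in case (ii), satisfy $\|(A-\lambda)u'\|<\eta\|u'\|$. This has two consequences.

* We have $\Sigma\subset\operatorname{spec}T$. For $w(z)>0$, use these translates together with (3) and (H). For $w(z)=0$, use the gradient fields in Lemma 5.
* Condition (8) holds at $\lambda$. Indeed, $v_n\asymp t_n^3$ in case (i) and $v_n\asymp t_n$ in case (ii). So, for large $n$, at least $c_\eta v_n$ such translates with disjoint supports fit into $\Omega_n$, away from the artificial boundary. By locality, the strict inequality holds for all non-zero vectors in their span. The spectral theorem gives (8).

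By Proposition 10, every point of $\Sigma\cap\ell$ other than $-iq/2$ lies in $\mathcal L_-$. By (5), Proposition 9 and (F3), all points are tame. Thus $(\star)$ holds, and $\Sigma\subset\operatorname{spec}T$ completes the proof. ∎

## 7. Proof of Theorem 4

Let $S=(0,a)^2$ and $\Omega=(0,\infty)\times S$. Let $M$ be the operator $A$ with $\varepsilon=\mu=I$. The standard Fourier expansion (compare [1, Example 2.6 and Appendix]) gives
$$W_e=\{\lambda\in\mathbb R:|\lambda|\ge\pi/a\},\qquad \operatorname{spec}M=\{0\}\cup W_e.\tag{10}$$

We use the classical TEM modes of a coaxial line. Let $S'$ be an open square with a closed interior square removed. Let $h(x_2,x_3)\in H^1(S')$ be harmonic, equal to $0$ on the outer boundary and to $1$ on the inner boundary. Put
$$E=f(x_1)\nabla h,\qquad H=g(x_1)\,e_1\times\nabla h .$$
Then
$$\operatorname{curl}E=f'\,e_1\times\nabla h,\qquad\operatorname{curl}H=-g'\,\nabla h.\tag{11}$$
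If $f\in H_0^1$ and $g\in H^1$ on an interval, then $(E,H)$ is in the operator domain on the product of that interval with $S'$. To check the boundary condition, approximate $h$ in $H^1$ by smooth functions that are locally constant near $\partial S'$.

**(a)** Let $S'$ be $S$ with a smaller closed concentric square removed, and put
$$\Omega_n=\big((0,n)\times S\big)\cup\big((0,2n)\times S'\big).$$
These are increasing, uniformly Lipschitz domains that exhaust $\Omega$ and satisfy (T).

For $\lambda\in\mathbb R$, take $f=g=e^{i\lambda x_1}\chi(x_1/n)$, where $0\ne\chi\in C_c^\infty(1,2)$. By (11), $u=(E,H)$ satisfies $\|(A_n-\lambda)u\|\le Cn^{-1}\|u\|$. Since $T_n=A_n$ is self-adjoint, $\operatorname{dist}(\lambda,\operatorname{spec}T_n)\le C/n$. Thus $\mathcal L_-=\mathbb R$, and (10) proves (a).

**(b)** For a constant $\tau>0$, let
$$(\varepsilon,\mu,\sigma)=\begin{cases}(\tau,\tau^{-1},\tau),&x_1<1,\\(1,1,0),&x_1>1.\end{cases}$$
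Choose open squares $C_n$ exhausting $S$, with $\overline{C_{n-1}}\subset C_n$. Form $S_n$ by removing from $C_n$ a small closed square contained in $C_n\setminus\overline{C_{n-1}}$. Then $C_{n-1}\subset S_n\subset C_n$. So the sets $\Omega_n=(0,n)\times S_n$, $n\ge2$, are increasing Lipschitz domains exhausting $\Omega$.

By (11), with $g=-if'/(z\mu)$, a number $z\ne0$ is an eigenvalue of $T_n$ whenever
$$-(\mu^{-1}f')'=z(z\varepsilon+i\sigma)f,\qquad f(0)=f(n)=0,$$
has a non-zero solution. Let $\operatorname{Im}z<0$ and $\theta^2=z(z+i)$. Matching $f$ and $\mu^{-1}f'$ at $x_1=1$ shows that a solution exists if
$$\cos\theta+\tau^{-1}z\cot((n-1)z)\,\frac{\sin\theta}\theta=0 .$$
As $n\to\infty$, the left side converges locally uniformly in the lower half-plane to
$$\cos\theta+i\tau^{-1}z\,\frac{\sin\theta}{\theta}.$$

The function $\cos\theta$ vanishes at $z_1=\frac12(\sqrt{\pi^2-1}-i)$. By Hurwitz's theorem, for a fixed large $\tau$ the limit function has a zero $z_*$ with $|z_*-z_1|<\frac14$. By Hurwitz's theorem again, $z_*\in\mathcal L_-$. The point $z_*$ lies outside $\mathbb R\cup i\mathbb R$ and does not depend on $a$.

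Finally, (10) gives $|\langle Mu,u\rangle_{L^2}|\le\frac a\pi\|Mu\|_2^2$. With $v=(T-z_*)u$, this yields
$$\operatorname{Re}z_*\,\|u\|^2\le\|v\|\|u\|+Ca\,(\|v\|+\|u\|)^2,$$
where $C$ does not depend on $a$. For small $a$ we get $\gamma(z_*)>0$, so $z_*\notin\operatorname{spec}T$. ∎

**Remark.** The examples correspond to two steps in [1]. Lemma 7.4 there asserts that compactly supported divergence-free fields are dense in $H_0(\operatorname{curl})\cap H(\operatorname{div}0)$. However, limits of such fields have zero normal trace, which the electric fields in (a) do not. Proposition 7.2 there applies a compact embedding on the fixed set $\Omega\cap B_R$ to fields on $\Omega_n\cap B_R$. This requires a condition such as (T).

## References

1. S. Bögli, F. Ferraresso, M. Marletta, C. Tretter, *Spectral analysis and domain truncation for Maxwell's equations*, J. Math. Pures Appl. 170 (2023), 96–135. Statements and numbering are quoted from arXiv:2208.13089.
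2. S. Bögli, *Local convergence of spectra and pseudospectra*, J. Spectr. Theory 8 (2018); arXiv:1605.01041.
3. M. J. Colbrook, M. Marletta, *No spectral invisibility for dissipative barrier truncations in any dimension*, arXiv:2607.22120 (2026).
4. D. E. Edmunds, W. D. Evans, *Spectral Theory and Differential Operators*, Oxford University Press, 1987.
5. F. Ferraresso, M. Marletta, *Spectral properties of the inhomogeneous Drude–Lorentz model with dissipation*, J. Differential Equations (2023); arXiv:2206.07644.
6. F. Ferraresso, M. Marletta, *Essential spectrum for dissipative Maxwell equations in domains with cylindrical ends*, J. Math. Anal. Appl. (2024).
7. F. Ferraresso, M. Marletta, *Essential spectral geometry of the Maxwell system in unbounded domains*, arXiv:2609.20339 (2026).
8. N. Levinson, *Gap and Density Theorems*, American Mathematical Society, 1940.
9. A. Logunov, *On the higher dimensional harmonic analog of the Levinson log log theorem*, C. R. Math. 352 (2014), 889–893.
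10. M. Marletta, S. Naboko, *The finite section method for dissipative operators*, Mathematika 60 (2014).
11. R. Picard, *An elementary proof for a compact imbedding result in generalized electromagnetic theory*, Math. Z. 187 (1984).
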